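\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{THMX}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\providecommand{\A}{\mathcal A}
\newcommand{\pair}[2]{\begin{pmatrix} #1 \\ #2 \end{pmatrix}}

\title{Optimal exponents for bounded type interval exchange maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An interval exchange map is of bounded type if its Marmi--Moussa--Yoccoz matrices eventually have norm at most some $M$ or, equivalently, if the discontinuities of its $n$-th iterate are eventually $1/(Ln)$ apart for some $L$. We study how these two constants control each other. For $d\ge3$ intervals and genus $g$, the best constants satisfy $M\le C_dL^{\min(2d-3,\,4g-1)}$, and this exponent is optimal for every $d$ and $g$. In the opposite direction the optimal exponent is $4d+\log_2d+O(1)$.
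\end{abstract}

\maketitle

\section{Introduction}

For an irrational $\theta$, the upper limit of the partial quotients and the upper limit of $1/(n\|n\theta\|)$ differ by at most $2$. Thus the arithmetic and the dynamical definitions of a rotation of bounded type agree, and even involve essentially the same constant. For interval exchange maps the two definitions still agree, but the constants are no longer comparable. The purpose of this paper is to find the relation between them.

An interval exchange map (i.e.m.) $T$ of $[0,1)$ is given by an alphabet $\A$ of $d$ letters, a pair $\pi=(\pi_t,\pi_b)$ of bijections $\A\to\{1,\dots,d\}$, and lengths $\lambda_\alpha>0$ with sum $1$. We display $\pi$ as a top row and a bottom row of letters. Let $p_\alpha$ and $q_\alpha$ be the total lengths of the letters preceding $\alpha$ in the top and in the bottom row. Then $T$ translates $I_\alpha=[p_\alpha,p_\alpha+\lambda_\alpha)$ onto $[q_\alpha,q_\alpha+\lambda_\alpha)$. We always take $\pi$ \emph{admissible}: for $0<k<d$, the first $k$ letters of the two rows form different sets. We also require the \emph{Keane property}: $T^nq_\beta\ne p_\alpha$ whenever $n\ge0$ and $p_\alpha\ne0$.

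Let $\Omega_{\alpha\beta}$ be $1$ if $\beta$ is after $\alpha$ in the top row and before $\alpha$ in the bottom row, $-1$ in the reverse situation, and $0$ otherwise. The rank of $\Omega$ is $2g$, where $g$ is the \emph{genus} of $T$.

We recall the continued fraction algorithm of Rauzy \cite{Ra} and Veech \cite{Ve}; see \cite{MMY,Y} for details. The longer of the two last letters is the \emph{winner} $w$, the other is the \emph{loser} $l$, and we say that $w$ \emph{beats} $l$. The map induced on $[0,1-\lambda_l)$ is an i.e.m.\ of the same genus. Its data are obtained by replacing $\lambda_w$ by $\lambda_w-\lambda_l$ and, in the row ending with $l$, placing $l$ immediately after $w$. This operation is an \emph{arrow} of the Rauzy diagram. Its matrix is the identity with an additional entry $1$ at $(l,w)$.

Iteration gives maps $T(n)$ on intervals $[0,\lambda^*(n))$, with data $\lambda_\alpha(n)$, $p_\alpha(n)$, $q_\alpha(n)$, $I_\alpha(n)$. \emph{Step $n$} leads from $T(n)$ to $T(n+1)$. Let $\gamma(m,n)$ be the path from $T(m)$ to $T(n)$, and let $B(m,n)$ be the product of its matrices, later arrows being on the left. Then $\lambda(m)=\lambda(n)B(m,n)$. Every letter wins infinitely often. Conversely, every infinite path with this property comes from an i.e.m.\ with the Keane property \cite{Y}.

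Following Marmi, Moussa and Yoccoz \cite{MMY}, put $m_0=0$ and let $m_{k+1}$ be the largest integer such that at most $d-1$ letters win in $\gamma(m_k,m_{k+1})$. We call these paths \emph{blocks}; their matrices form the MMY cocycle. Let $\Delta(T^n)$ be the smallest length of the intervals into which the points $T^{-i}p_\alpha$, $0\le i<n$, divide $[0,1)$. All the $p_\alpha$ are counted, even if $T$ happens to be continuous at some of them. Writing $\|\cdot\|$ for the sum of the entries, we set
$$ M(T)=\limsup_{k\to\infty}\|B(m_k,m_{k+1})\|,\qquad L(T)=\limsup_{n\to\infty}\frac1{n\,\Delta(T^n)} .$$
The bounded type conditions (A) and (D) of Kim and Marmi \cite{KM} are $M(T)<\infty$ and $L(T)<\infty$. The first part of their main theorem says that (A) and (D) are equivalent. We prove the following sharp form of it.

\begin{THMX}
Let $d\ge3$. There are constants $C,c>0$, depending only on $d$, for which the following statements on i.e.m.'s of $d$ intervals hold.

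(i) If $T$ has genus $g$, then $M(T)\le C\,L(T)^{\min(2d-3,\,4g-1)}$.

(ii) For every $T$ we have $L(T)\le C\,M(T)^{4d-3+\lfloor\log_2(d-1)\rfloor}$.

(iii) For each $1\le g\le d/2$ there are maps $T$ of genus $g$, with $L(T)$ finite and arbitrarily large, such that $M(T)\ge c\,L(T)^{\min(2d-3,\,4g-1)}$.

(iv) If $d\ge20$, there are maps $T$, with $M(T)$ finite and arbitrarily large, such that $L(T)\ge c\,M(T)^{4d-59+\lfloor\log_2(d-4)\rfloor}$.
\end{THMX}

So the exponent in (i) is optimal for all $d$ and $g$. The optimal exponent in (ii) is $4d+\log_2d+O(1)$; we do not determine the bounded term. Parts (i) and (ii) are proved in Sections~\ref{sec:heights} and~\ref{sec:gaps}, and the maps of (iii) and (iv) are constructed in Section~\ref{exm}.

The proof in \cite{KM} gives $M\le CL^{2d}$ (Lemmas 2.3 and 2.4 there) and $L\le M^{8d-12}$ (Proposition 2.2 there). The two other implications in the main theorem of \cite{KM} already come with linear estimates. Independently, Hubert, Marchese and Ulcigrai proved the equivalence for the acceleration by positive matrices, with quantitative estimates \cite[Theorem 4.7 and Corollary 4.8]{HMU}. We know of no earlier bound whose exponent depends only on the genus, and of no earlier examples showing optimality.

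The quantity $n\Delta(T^n)$ comes from Boshernitzan's criterion for unique ergodicity \cite{Bo}. By an identity of Vorobets \cite[Proposition 1.1]{HMU}, $L(T)$ measures how short saddle connections become along the Teichm\"uller geodesic of a suspension of $T$. Its values form the Lagrange spectra studied in \cite{BD,HMU}. The analogous conditions of Roth type are compared in \cite{Dio}.

Below, $x\lesssim y$ means $x\le Cy$ with $C$ depending only on $d$, and $x\asymp y$ means $x\lesssim y\lesssim x$. We assume $d\ge3$ throughout.

\section{The heights of the towers and the bound for the MMY cocycle}\label{sec:heights}

This section contains the proof of (i), which is Proposition~\ref{prop1}. As in \cite[Lemma 2.4]{KM}, we split the letters into two groups according to their size. We sort them by height instead of length, because heights satisfy linear relations governed by the genus.

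We use Veech's suspension data \cite{Ve}. Put $\tau_\alpha(0)=\pi_b(\alpha)-\pi_t(\alpha)$, and let $\tau(n)$ evolve by the same rule as $\lambda(n)$. At each time $n$ define
$$ a_\alpha=\sum_{\pi_t(\beta)<\pi_t(\alpha)}\tau_\beta,\qquad b_\alpha=-\sum_{\pi_b(\beta)<\pi_b(\alpha)}\tau_\beta,\qquad h_\alpha=a_\alpha+b_\alpha=-\sum_\beta\Omega_{\alpha\beta}\tau_\beta .$$
We call $a_\alpha$ and $b_\alpha$ the \emph{ages} of the points $p_\alpha$ and $q_\alpha$, and $h_\alpha$ the \emph{height} of $\alpha$. At time $0$, admissibility shows that the nonzero points have age at least $1$, and $1\le h_\alpha\le d^2$.

Each step \emph{moves} exactly one of the $2d$ points and changes only the age of that point. Indeed, if the winner $w$ is last in the top row, the definitions give
\begin{equation}\label{step}
\begin{aligned}
q_l(n+1)&=T(n)\,q_l(n), & b_l(n+1)&=b_l(n)+h_w(n),\\
\lambda^*(n+1)&=q_l(n), & \textstyle\sum_\alpha\tau_\alpha(n+1)&=-b_l(n).
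\end{aligned}
\end{equation}
If $w$ is last in the bottom row, the same holds with $p_l$, $a_l$, $T(n)^{-1}$ in place of $q_l$, $b_l$, $T(n)$, and without the minus sign. Hence $h(n)=B(m,n)h(m)$, the height $h_\alpha(n)$ is between $1$ and $d^2$ times the return time of $I_\alpha(n)$, and
\begin{equation}\label{area}
1\le\sum_\alpha\lambda_\alpha(n)h_\alpha(n)\le d^2 .
\end{equation}
Induction on $n$ also gives the following. If $p_\alpha\neq0$, then $p_\alpha(n)$ is the first point $T^{-i}p_\alpha$, $i\ge0$, lying in $[0,\lambda^*(n))$. If $q_\beta\ne0$, then $q_\beta(n)$ is the first point $T^jq_\beta$, $j\ge0$, lying in this interval. Moreover,
\begin{equation}\label{age}
i+1\le a_\alpha(n)\le d^2(i+1),\qquad j+1\le b_\beta(n)\le d^2(j+1).
\end{equation}
Since $\lambda^*(n)\to0$, all heights tend to infinity.

Say that a point has \emph{order at most $k$} if it equals $T^ip_\alpha$ for some $\alpha$ and some $|i|\le k$. The map $T^k$ carries the intervals defining $\Delta(T^{2k+1})$ isometrically onto a partition which has all these points among its endpoints. Therefore
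\begin{equation}\label{sep}
|x-y|\ge\Delta(T^{2k+1})\quad\text{for distinct points $x,y$ of order at most $k$.}
\end{equation}

\begin{lemma}\label{sides}
Let $n\ge1$ and let $w$ be the winner of step $n-1$. At time $n$ the following hold.

(a) The left endpoints of $I_\alpha(n)$ and $T(n)I_\alpha(n)$ have order at most $h_\alpha$. If $\alpha\ne w$, so do their right endpoints.

(b) If $w$ is not a left neighbour of $\alpha$ in either row, then $h_\alpha$ is at most the sum of the heights of its left neighbours in the two rows. If $\alpha=w$, or if $\alpha$ is last in neither row, the same bound holds with the right neighbours.
\end{lemma}

\begin{proof}
By symmetry let $w$ be last in the top row. We have
$$h_\alpha=a_\alpha+b_\alpha=(a_\alpha+\tau_\alpha)+(b_\alpha-\tau_\alpha).$$
For $\alpha\ne w$, the two terms in parentheses are the ages of the two right endpoints. Here, by \eqref{step}, the right endpoint $\lambda^*(n)=q_l(n-1)$ of the bottom row is given the age $b_l(n-1)$. Both terms are positive, so both are at most $h_\alpha$. This proves (a) and the first part of (b).

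For the second part, note that the right endpoint of a letter is the left endpoint of its right neighbour. For $\alpha=w$ the remaining term $a_w+\tau_w=\sum_\beta\tau_\beta$ is negative.
\end{proof}

In the rest of this section we assume that $L=L(T)$ is finite. Note that $L\ge1$.

\begin{lemma}\label{gap}
Let $n$ be large, and list the heights at time $n$ as $h_1\le\dots\le h_d$. Then $h_{i+1}\lesssim Lh_i$ for $1\le i<d$.
\end{lemma}

\begin{proof}
Call the first $i$ letters of the list short and the others tall. Again let the last winner $w$ be last in the top row. We claim that some row contains a maximal string of tall letters which is followed by a short letter and is not immediately preceded by $w$.

This is clear if a tall letter precedes a short one in the top row. Otherwise the top row consists of the short letters followed by the tall ones, so $w$ is tall. By admissibility, a tall letter then precedes a short one in the bottom row, and the claim follows.

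By Lemma~\ref{sides}(a), the endpoints of the string have order at most $h_i$. By \eqref{area} its length is at most $d^2/h_{i+1}$. Thus \eqref{sep} gives $1/(Lh_i)\lesssim1/h_{i+1}$.
\end{proof}

\begin{lemma}\label{two}
At each time $n\ge1$ there are distinct letters $\sigma,\sigma'$ with $h_{\sigma'}\le h_\sigma\le2h_{\sigma'}$.
\end{lemma}

\begin{proof}
Let the last winner $w$ be last in the top row, and let $v$ be last in the bottom row. If the bottom row does not end with $wv$, then one of the bounds in Lemma~\ref{sides}(b) applies to a letter $\sigma$ of maximal height, and we are done.

Suppose that it ends with $wv$. Let $\sigma$ have maximal height in $\A\setminus\{v\}$. If $\sigma$ does not immediately follow $v$ in the top row, its left neighbours differ from $v$ and $w$. If it does, then $\sigma\ne w$, by admissibility and $d\ge3$. So $\sigma$ is last in neither row, and its right neighbours differ from $v$. In both cases Lemma~\ref{sides}(b) provides $\sigma'$.
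\end{proof}

\begin{lemma}\label{spread}
Put $\rho=\min(d-2,2g-1)$. For large $n$,
$$\max_\alpha h_\alpha(n)\lesssim L^\rho\min_\alpha h_\alpha(n).$$
\end{lemma}

\begin{proof}
Number the letters as in Lemma~\ref{gap}, and recall that $h=-\Omega\tau$. Only finitely many matrices $\Omega$ occur. Hence there is $C_0\ge2$, depending only on $d$, such that $h_{i+1}\le C_0h_i$ whenever row $i+1$ of $\Omega$ is a linear combination of rows $1,\dots,i$.

Row $1$ is nonzero and the rank is $2g$. So $h_{i+1}>C_0h_i$ for at most $2g-1$ indices $i$. By Lemma~\ref{two}, there are also at most $d-2$ such indices. Apply Lemma~\ref{gap} to each of them.
\end{proof}

\begin{proposition}\label{prop1}
We have $M(T)\lesssim L^{2\rho+1}=L^{\min(2d-3,\,4g-1)}$.
\end{proposition}

\begin{proof}
Let $k$ be large, put $m=m_k+1$ and $n=m_{k+1}$, and let $\alpha$ be the letter that does not win in $\gamma(m_k,m_{k+1})$. Lemma~\ref{sides}(a) and \eqref{sep} give $\lambda_\alpha(m)h_\alpha(m)\gtrsim1/L$. Since $\lambda_\alpha(n)=\lambda_\alpha(m)$, it follows from \eqref{area} that $h_\alpha(n)\lesssim Lh_\alpha(m)$. Using Lemma~\ref{spread} at both times,
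$$ \|B(m,n)\|\min_\beta h_\beta(m)\le\sum_\beta h_\beta(n)\lesssim L^\rho h_\alpha(n)\lesssim L^{2\rho+1}\min_\beta h_\beta(m).$$
Finally, $\|B(m_k,n)\|\le2\|B(m,n)\|$.
\end{proof}

\section{The persistence of discontinuities and the bound for the gaps}\label{sec:gaps}

We now prove (ii), which is Proposition~\ref{prop2}. The first lemma locates the smallest gap in the algorithm. It is a version, up to constants, of the formula for $L(T)$ in terms of the Rauzy--Veech induction found in \cite[Section 3]{HMU}. We include a direct proof.

\begin{lemma}\label{locate}
For each large $k$ there are a time $n$ and nonzero points $p_\alpha(n)$, $q_\beta(n)$, one of which is moved by step $n$, such that
$$ |p_\alpha(n)-q_\beta(n)|\le\Delta(T^k),\qquad a_\alpha(n)+b_\beta(n)\le d^2k .$$
Moreover, $n\to\infty$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $J$ be an interval realizing $\Delta(T^k)$, and put $J_i=T^iJ$. For $0\le i<k$ the interval $J_i$ lies in some $I_\sigma$. Call $i$ a left (right) contact if these two intervals have the same left (right) endpoint. Contacts of both kinds exist. Choose contacts $i\le j$ of opposite kinds with $j-i$ minimal. For large $k$ we have $|J|<\min_\sigma\lambda_\sigma$, so $i<j$.

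One endpoint of $J_{i+1}$ is then some $q_\beta$ or $1$, and the opposite endpoint of $J_j$ is some $p_\alpha$ or $1$. If the former were $0$ or $1$, then $i+1$ would be a contact of the same kind as $i$. If the latter were $0$ or $1$, then $j-1$ would be a contact of the same kind as $j$. Both are excluded by minimality, and so is any contact strictly between $i$ and $j$. Hence, for $i<s\le j$, the endpoints of $J_s$ are
$$p=T^{s-j}p_\alpha,\qquad q=T^{s-i-1}q_\beta .$$

Choose $s$ so that $J_s$ is leftmost, and choose $n$ with $\lambda^*(n+1)\le\max(p,q)<\lambda^*(n)$. The description of $p_\alpha(n)$ and $q_\beta(n)$ as first entries gives
$$p\le p_\alpha(n)\le\lambda^*(n+1),\qquad q\le q_\beta(n)\le\lambda^*(n+1).$$
So both points lie in the closure of $J_s$, and one of them equals $\lambda^*(n+1)$, which is the point moved by step $n$. The entry times are at most $j-s$ and $s-i-1$, so \eqref{age} bounds the ages. Finally, $p_\alpha(n)\ne q_\beta(n)$ by the Keane property, while $\Delta(T^k)\to0$. Hence $n\to\infty$.
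\end{proof}

\begin{lemma}\label{persist}
If two nonzero points $p_\alpha$ and $q_\beta$ are not moved in $\gamma(m_i,m_j)$, then $j-i\le1+\log_2(d-1)$.
\end{lemma}

\begin{proof}
Let $P$ be the set of letters before $\alpha$ in the top row, and $Q$ the set of letters before $\beta$ in the bottom row. Along the path these sets can only grow. A letter of $P$ can win only as the last letter of the bottom row, and then its loser is added to $P$. The symmetric statement holds for $Q$. A letter of $P\cap Q$ is never last.

Let $x_k$ be the value of $|P|+|Q|$ at time $m_k$, and let $i\le k<j$. Every letter wins in one of the steps $m_k,\dots,m_{k+1}$. Hence $P\cap Q=\emptyset$ at time $m_k$, and $x_k\le d$. All letters but one win in $\gamma(m_k,m_{k+1})$, so $x_{k+1}\ge2x_k-1$. As $x_i\ge2$, we obtain $2^{j-1-i}\le x_{j-1}-1\le d-1$ when $j>i$.
\end{proof}

\begin{proposition}\label{prop2}
We have $L(T)\le d^2M(T)^{4d-3+\lfloor\log_2(d-1)\rfloor}$.
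\end{proposition}

\begin{proof}
Suppose that $M=M(T)$ is finite. Norms are integers, so all late blocks have norm at most $M$. Put $r=2d-3$. By \cite[\S1.2.4]{MMY}, the matrix of any $r$ consecutive blocks has positive entries.

For large $k$ take $n,\alpha,\beta$ from Lemma~\ref{locate}. Let $s<n$ be the last earlier step that moves $p_\alpha$ or $q_\beta$; it tends to infinity with $k$. Define $i$ and $j$ by $m_i\le s<m_{i+1}$ and $m_j\le n<m_{j+1}$. Lemma~\ref{persist} gives $j-i\le2+\lfloor\log_2(d-1)\rfloor$.

By \eqref{step}, the winner of step $s$ has height at most $d^2k$. Thus $\min_\sigma h_\sigma(m_i)\le d^2k$, and positivity gives $\max_\sigma h_\sigma(m_{i-r})\le d^2k$. After step $n$, the winner of that step has length at most $|p_\alpha(n)-q_\beta(n)|$. Thus $\min_\sigma\lambda_\sigma(m_{j+1})\le\Delta(T^k)$, and positivity gives $\max_\sigma\lambda_\sigma(m_{j+1+r})\le\Delta(T^k)$. By \eqref{area},
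\begin{equation*}
1\le\lambda(m_{j+1+r})\,B(m_{i-r},m_{j+1+r})\,h(m_{i-r})\le d^2k\,\Delta(T^k)\,M^{2r+1+j-i}.\qedhere
\end{equation*}
\end{proof}

\section{Examples}\label{exm}

All our examples have periodic paths depending on a large integer $N$. If $w$ is a last letter, a \emph{cycle of $w$} is the loop in which $w$ beats once each letter standing after it in the other row. Just before $w$ beats $\sigma$, we may \emph{insert} a cycle of $\sigma$. The first loser of the inserted cycle is $w$.

\subsection{Large matrices: proof of (iii)}

Put $e=\min(d,2g+1)$, so that the exponent in (iii) is $2e-3$. Divide the alphabet into nonempty words $X_1,\dots,X_e$, where $X_1=A$ and $X_e=Z$ are single letters, and let
$$\pi=\pair{X_1\ X_2\ \cdots\ X_e}{X_e\ \cdots\ X_2\ X_1}.$$
Letters of the same word give equal rows of $\Omega$, so its rank is $2\lfloor e/2\rfloor=2g$.

\subsubsection*{Mixing stages}
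Consider a pair whose bottom row is that of $\pi$ and whose top row ends with $X_i\cdots X_j$, where $i<j$. Let $W$ be the set of letters of $X_i\cdots X_j$, and $W'$ that of $X_1\cdots X_j$. Let $f$ and $f'$ be the first letters of $X_i$ and $X_j$. We define a loop as follows. The last top letter begins a cycle and stops when $f$ is last. Then we run three times a cycle of $f$ in which a cycle of every other letter of $W$ is inserted. Finally the interrupted cycle is completed.

The winners of this loop form $W$ and its losers form $W'$. It moves exactly the points $p_\sigma$, $\sigma\in W\setminus\{f\}$, and $q_\sigma$, $\sigma\in W'\setminus\{f'\}$, and each of the three runs moves all of them. In the columns indexed by $W$, row $f$ of the matrix is positive after the first run. The rows in $W$ are positive after the second run, and those in $W'$ after the third.

Let $\theta>1$ be the Perron eigenvalue of the $W\times W$ submatrix. The \emph{mixing stage on $X_i\cdots X_j$} consists of $t=\lceil\log_\theta N\rceil\ge2$ such loops. Let $H$ be the largest height in $W$ at its beginning, and $\varepsilon$ the largest length in $W'$ at its end. By the Perron--Frobenius theorem, after $\nu$ loops:
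\begin{itemize}
\item[(M1)] the heights in $W$, and the amounts by which the ages of the moved points have grown, are $\asymp\theta^\nu H$ if $1\le\nu\le t$;
\item[(M2)] the lengths in $W$ are $\asymp\theta^{t-\nu}\varepsilon$ if $0\le\nu<t$.
\end{itemize}

\subsubsection*{The path}
We define two loops $U$ and $V$ at $\pi$.

In $U$, for $j=e-1,\dots,2$ in turn, $A$ beats the letters of $X_{j+1}$ and a stage $U_j$ follows. At the end $A$ beats the letters of $X_2$. The stage $U_j$ starts with the top row $AX_{j+1}\cdots X_eX_2\cdots X_j$. For $j\ge3$ it is the mixing stage on $X_2\cdots X_j$. In $U_2$ the last letter of $X_2$ beats $A$ exactly $N$ times.

The loop $V$ is $V_eV_{e-1}\cdots V_2$. Here $V_e$ consists of $N$ cycles of $Z$, and $V_k$, for $k<e$, is the mixing stage on $X_k\cdots X_e$.

Exchanging the two rows and replacing $X_j$ by $X_{e+1-j}$ defines mirror loops $\bar U$ and $\bar V$ at $\pi$. Let $T$ have the periodic path with period $V\bar U\bar VU$. The winners of $V\bar U$ are all the letters except $A$, and $\bar V$ begins with a win of $A$. By this and its mirror image, the blocks are exactly $V\bar U$ and $\bar VU$. We now estimate the data along an occurrence of $UV$. The mirror estimates hold along $\bar U\bar V$.

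\subsubsection*{Lengths}
Let $u$ be the total length at the end of $V$. Going backwards with (M2), the letters of $X_k\cdots X_e$ have lengths $\asymp N^{k-1}u$ at the beginning of $V_k$; for $k=e$ this follows directly. So at the beginning of $V$ we have $\lambda_A\le u$ and
\begin{equation}\label{len}
\lambda_\sigma\asymp N^{j-1}u\qquad(\sigma\in X_j,\ j\ge2).
\end{equation}
We continue backwards through $U$. At the end of $U_j$ we get $\lambda_A\asymp N^{j-1}u$. At its beginning the letters of $X_2\cdots X_j$ have lengths $\asymp N^ju$, with one exception: for $j=2$, those other than the last have lengths $\asymp Nu$.

In particular, at the beginning of $U$ we have $\lambda_A\asymp\lambda_Z\asymp\lambda^*\asymp N^{e-1}u$, and all lengths are $\gtrsim\lambda^*/N$. The mirror statement applies at the end of $V$. There all lengths are $\gtrsim u/N$ and $\lambda_A\asymp u$. Hence \eqref{len} holds for $j=1$ too.

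\subsubsection*{Heights and ages}
At the end of $V$ all heights are comparable. This follows from (M1) for $V_2$, together with Lemma~\ref{sides}(b), which bounds $h_A$ from above. By symmetry all heights are $\asymp H_0$, for some $H_0$, at the beginning of $U$. We divide heights and ages by $H_0$ and multiply lengths by $H_0$. Then $u\asymp N^{1-e}$ by \eqref{area}.

Going forwards with (M1), the stage $U_j$, $j\ge3$, has $H\asymp N^{e-1-j}$. For all $j\ge2$ we have $h_A\asymp N^{e-j}$ at the end of $U_j$. Since $A$ then beats $X_j$, at the end of $U$
\begin{equation}\label{hei}
a_\sigma\asymp h_\sigma\asymp N^{e-j}\qquad(\sigma\in X_j,\ j\ge2).
\end{equation}
It follows that $V_k$, $k<e$, has $H\asymp N^{e-k}$. Thus $H\varepsilon\asymp1/N$ in every mixing stage.

At the end of $V$ the heights are $\asymp N^{e-1}$. So are the ages of all nonzero points, except possibly that of $p_f$ for the first letter $f$ of $X_2$, which is $\gtrsim N^{e-2}$ by \eqref{hei}. By symmetry, from the beginning of $U$ onwards,
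\begin{equation}\label{ini}
a_\sigma\gtrsim1\quad(\sigma\ne A),\qquad b_\sigma\gtrsim1/N\quad(\sigma\ne Z).
\end{equation}

\subsubsection*{The bound $L(T)\lesssim N$}
Consider a step with winner $w$, and let $z$ be the age of the point that it is about to move. Let $\sigma$ be a letter which is not first in the row ending with $w$, and let $z_\sigma$ be the age of its point in that row. The distance between these two points is at least $\max(\lambda_w,\lambda_\sigma)$, where lengths are taken after the step. By Lemma~\ref{locate} it suffices to show, for every step and every $\sigma$, that
\begin{equation}\label{good}
(z+z_\sigma)\max(\lambda_w,\lambda_\sigma)\gtrsim1/N .
\end{equation}
In the first four of the following cases we simply check that $z\lambda_w\gtrsim1/N$.

(1) \emph{Mixing stages.} By (M1) and (M2), $z\lambda_w\gtrsim1$ outside the first and the last loop. In the last loop $z\gtrsim NH$, and the lengths computed above give $\lambda_w\gtrsim\varepsilon/N$. In the first loop $\lambda_w\asymp1/H$, so we need the moved points to have ages $\gtrsim H/N$ when the stage begins.

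For $U_{e-1}$ this is \eqref{ini}. For $j<e-1$, the points moved by $U_j$ were moved by $U_{j+1}$, and (M1) applies. For $V_k$, the points $p_\sigma$ with $\sigma$ in $X_k$ or $X_{k+1}$ are covered by \eqref{hei}. The other points were moved by $V_{k+1}$. So their ages are $\gtrsim H$ if $k<e-1$, and $\gtrsim1\asymp H/N$ if $k=e-1$.

(2) \emph{$A$ beats a letter of $X_j$, $j\ge3$.} Here $z\gtrsim N^{e-j}$, by (M1) for $U_j$ or by \eqref{ini} if $j=e$, and $\lambda_A\gtrsim N^{j-2}u\asymp N^{j-1-e}$.

(3) \emph{The stage $U_2$.} Here $z=b_A=h_A\gtrsim N^{e-3}$ and $\lambda_w\gtrsim N^{2-e}$.

(4) \emph{The stage $V_e$.} In the first cycle $z\gtrsim1/N$ and $\lambda_Z\asymp1$. Afterwards $z\gtrsim1$ and $\lambda_Z\gtrsim1/N$.

(5) \emph{$A$ beats a letter of $X_2$.} Let $\sigma\in X_j$ with $j<e$. Then $\lambda_\sigma\gtrsim N^{j-e}$ by \eqref{len}, so we need $z+b_\sigma\gtrsim N^{e-1-j}$. For $j=1$ use $b_A=h_A$. For $1<j<e-1$ use (M1) for $U_{j+1}$. For $j=e-1$ use $z\gtrsim1$, from \eqref{ini}.

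This proves \eqref{good}.

\subsubsection*{The bound $M(T)\gtrsim N^{2e-3}$}
Follow column $Z$ of the matrix along $V$. After $V_e$ its off-diagonal entries equal $N$. Each of the $e-2$ mixing stages has $W'=\A$, so it makes every entry $\gtrsim N$ times the previous largest entry in $W$. Hence all entries are $\gtrsim N^{e-1}$ at the end of $V$.

By \eqref{hei} and symmetry, the matrix of $\bar U$ has norm $\gtrsim N^{e-2}$. So the block $V\bar U$ has norm $\gtrsim N^{2e-3}$. Together with Proposition~\ref{prop1}, we obtain $L(T)\asymp N$ and $M(T)\asymp N^{2e-3}$. This proves (iii). \qed

\subsection{Small gaps: proof of (iv)}

The proof of Proposition~\ref{prop2} involves three consecutive stretches, of about $2d$, $\log_2d$ and $2d$ blocks. We build a path in which all but a bounded number of these blocks contribute a factor $N$.

We write $\langle\alpha_1,\dots,\alpha_k;\alpha_{k+1}\rangle$ for the path in which, for $i=1,\dots,k$ in turn, $\alpha_i$ wins until $\alpha_{i+1}$ is last in the other row.

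Let $\alpha^t$ and $\alpha^b$ be the \emph{successors} of $\alpha$ in the two rows. If $\alpha$ is last in a row, its successor in that row is defined to be that of the other last letter. With this convention \emph{an arrow changes only the successors of its winner}. Let $\varphi$ be the permutation of $\A$ that sends each $\alpha^b$ to $\alpha^t$, and the first bottom letter to the first top letter. Since the two last letters have the same successors, $\varphi$ is constant along paths. Its orbits correspond to the singularities of the suspension surface \cite{Ve}.

We use the following form of the reduction of Rauzy diagrams in \cite{AGY}.

\begin{lemma}\label{lift}
Let $W\subset\A$ contain both last letters of $\pi$, and suppose that erasing the other letters leaves an admissible pair $\pi|_W$. Every path from $\pi|_W$ to a pair $\pi'$ lifts to a path from $\pi$ with winners in $W$. The final pair of the lift is obtained from $\pi'$ by putting each maximal string of erased letters back in front of the letter that it preceded in $\pi$.
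\end{lemma}

\begin{proof}
After each arrow, let the winner continue until the last letter of the other row lies in $W$. The additional arrows do not change the reduced pair. The erased letters never win, so they keep their successors.
\end{proof}

Let $d\ge20$. Take five letters $A,E,F,Y,Z$ and a word $R$ of $d-5$ further letters, and let $\bar R$ be its reverse. Cut $R$, from the left, into $\lfloor(d-5)/4\rfloor$ \emph{quadruples} and a remainder. A quadruple reads $1234$ in $R$ and $4321$ in $\bar R$. To \emph{twist} it is to replace these words by $1432$ and $4123$. This exchanges the successors of $1$ and $3$, and those of $2$ and $4$, so it preserves $\varphi$.

We twist the first two quadruples, keep the names $R$ and $\bar R$, and put
$$\pi_0=\pair{A\ R\ Y\ F\ E\ Z}{Z\ F\ Y\ \bar R\ E\ A},\qquad \pi_1=\pair{A\ E\ Z\ R\ Y\ F}{Z\ F\ A\ Y\ \bar R\ E}.$$
The path $\langle A,F;E\rangle$ leads from $\pi_0$ to $\pi_1$.

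\begin{lemma}\label{twist}
There is a path from $\pi_1$ whose only effect on the pair is to twist quadruples, leaving at most one untwisted. Its winners are among $E$, $F$ and the letters of $R$, and it moves neither $p_E$ nor $q_F$.
\end{lemma}

\begin{proof}
Let $W$ consist of $E$, $F$ and three consecutive quadruples. With no twist, the pair on $W$ is the symmetric pair on $14$ letters, for which $\varphi$ has a single orbit. So the three pairs on $W$ in which the first one, two or three quadruples are twisted all belong to the stratum $\mathcal H(12)$.

This stratum has three connected components \cite{KZ}, and each corresponds to exactly one Rauzy class of permutations \cite[Theorem A]{Boi}. One of these is the class of the symmetric pair. By its description in \cite{Ra}, it contains no other pair in which each row ends with the first letter of the other row. Hence two of our three pairs lie in the same class, and each is joined by a path to a renaming of the other. The renaming fixes $E$ and commutes with $\varphi$, so it is trivial.

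Lift such a path by Lemma~\ref{lift}. As long as two untwisted quadruples remain, a suitable choice of $W$ lengthens the initial string of twisted ones. The letters $E$ and $F$ are first in the reduced top and bottom rows, so $p_E$ and $q_F$ are not moved.
\end{proof}

\subsubsection*{Rounds}
Let $x_1\cdots x_n$ be a string in the bottom row of $\pi_0$ whose reverse is a string in the top row, and which avoids $A$ and $Z$. Let $O_j$ be a cycle of $Z$ at $\pi_0$ in which a cycle of every letter other than $A,Z,x_1,\dots,x_j$ is inserted. For $2\le j<n$ and $K,K'\ge2$, the \emph{round} $\mathcal R_j(K,K')$ is the following loop at $\pi_0$.
\begin{enumerate}
\item Run $O_j$ and then $\langle Z,x_{j+1};x_1\rangle$. The rows now end with $x_j\cdots x_1$ and $x_1\cdots x_{j+1}$.
\item Run a cycle of $x_1$ with cycles of $x_3,\dots,x_j$ inserted.
\item Run $K$ cycles of $x_1$, and then a cycle of $x_1$ with $K$ cycles of $x_2$ inserted.
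\item Repeat (2). Then let $x_{j+1}$, and after it $Z$, complete their cycles.
\item Run $O_{j+1}$, then $K'$ cycles of $Z$, and then $K'$ cycles of $A$.
\end{enumerate}
Rounds are modelled on the slowest case in the proof of the positivity lemma of \cite[\S1.2.4]{MMY}.

\begin{lemma}\label{round}
(a) In the matrix of $\mathcal R_j(K,K')$, the rows of the letters other than $x_1,\dots,x_{j+1}$ do not depend on $K$, and they vanish in the columns $x_1,\dots,x_j$.

(b) The first win of $A$ in a round begins a block. If $\mathcal R_j$ immediately follows $\mathcal R_{j-1}$, so does the first win of $x_2$ in $\mathcal R_j$.
\end{lemma}

\begin{proof}
The letters $x_1,\dots,x_j$ win only between the beginning of (2) and the completion of the cycle of $x_{j+1}$. In this stretch all losers are among $x_1,\dots,x_{j+1}$, and none of these letters wins afterwards. This proves (a).

Suppose that a path with no win of $\alpha$ is followed by a win of $\alpha$, and that it can be cut into two parts in each of which all the other letters win. The block containing the last arrow of the first part contains no earlier win of $\alpha$, since it would then have $d$ winners. So it contains the whole second part, and the next block begins with the win of $\alpha$.

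For $\alpha=A$, start the path at the beginning of the round and cut it after the first cycle of $x_2$. For $\alpha=x_2$, start it at item (4) of $\mathcal R_{j-1}$ and cut it after the first cycle of $A$. This proves (b).
\end{proof}

The period of our path is $\Gamma_1\Gamma_2\Gamma_3\Gamma_4$, a product of loops at $\pi_0$. The loop $\Gamma_4$ is any fixed loop with positive matrix. We put
\begin{align*}
\Gamma_1&=\mathcal R_2(2,2)\,\mathcal R_3(N,2)\cdots\mathcal R_{d-13}(N,2) &&\text{with } x_1=Y,\ n=d-12,\\
\Gamma_3&=\mathcal R_2(2,N)\,\mathcal R_3(2,N)\cdots\mathcal R_{d-12}(2,N) &&\text{with } x_1=F,\ n=d-11.
\end{align*}
The loop $\Gamma_2$ begins with $\langle A,F;E\rangle$ and the path of Lemma~\ref{twist}. It continues with the following two parts.

\subsubsection*{Doubling}
We work with pairs of the form
\begin{equation}\label{frame}
\pair{P\ E\ \cdots\ F}{Q\ F\ \cdots\ E},
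\end{equation}
where the words $P$ and $Q$ have no common letter. Initially $P=A$ and $Q=Z$.

Given a letter $x$ of $P$ and a twisted quadruple not used so far, the \emph{extension at $x$} is the path $\langle F,4,3,x,F;E\rangle$. Let us check that it is well defined. After the first wins of $F$, the bottom row is $QF123\cdots4$, so $x$ stands after $3$. After the wins of $4$, the top row ends with $F3$. Then $3$ wins until $x$ is last, and so acquires the bottom successor of $x$. The letter $x$ beats only $3$, and $F$ restores the form \eqref{frame}.

Thus $3$ is inserted in $P$ after $x$. The word $Q$ and the unused quadruples are intact, and $p_E$ and $q_F$ have not been moved. Symmetrically, the extension at a letter $x$ of $Q$ is $\langle E,1,2,x,E;F\rangle$.

A \emph{doubling} consists of three operations.
\begin{enumerate}
\item Make an extension at each letter that is in $P$ or $Q$ at the start.
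\item Run a cycle of $E$ in which a cycle of every other letter outside $P$ and $Q$ is inserted.
\item Run $N$ cycles of $E$.
\end{enumerate}
Every letter wins before (3), and $p_E$ and $q_F$ are not moved. We perform $k=\lfloor\log_2(d-4)\rfloor-3\ge1$ doublings. They use $2^{k+1}-2\le(d-12)/4$ twisted quadruples, and Lemma~\ref{twist} provides this many.

\subsubsection*{Return}
Let $x$ and $y$ now be the last letters of $P$ and $Q$. At $\pi_1$, the letter $Y$ immediately precedes $F$ in the top row and immediately follows the last letter of $P$ in the bottom row. By the rule on successors, twists and extensions preserve both properties. So we have reached a pair
\begin{equation}\label{last}
\pair{P\ E\ S_1\ S_2\ Y\ F}{Q\ F\ S_1'\ Y\ S_2'\ E},
\end{equation}
where $S_1$ ends with $y$ and $S_1'$ ends with $x$. The path $\langle F,x,y;F\rangle$ moves neither $p_E$ nor $q_F$ and leads to
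$$\pair{P\ S_2\ Y\ F\ E\ S_1}{Q\ Y\ S_2'\ E\ S_1'\ F}.$$
Run a cycle of $F$. In its last step $F$ beats $E$, and \emph{the new length of $F$ is $p_E-q_F$}, where both points are still in the positions they had at $\pi_1$.

We return to $\pi_0$ with no further win of $F$. First, $\langle y,x,Y;E\rangle$ leads to
\begin{equation}\label{back}
\pair{P\ F\ E\ S_1\ S_2\ Y}{Q\ F\ Y\ S_1'\ S_2'\ E}.
\end{equation}
Erasing $F$ from \eqref{back} gives the same pair as erasing $Y$ from \eqref{last} and renaming $F$ as $Y$. The twists and extensions alone form a path from $\pi_1$ to \eqref{last} in which $Y$ never wins. Hence these two pairs remain in a common Rauzy diagram when $Y$ is erased. Rauzy diagrams are strongly connected, so Lemma~\ref{lift} with $W=\A\setminus\{F\}$ gives a path from \eqref{back} to
$$\pair{A\ F\ E\ Z\ R\ Y}{Z\ F\ Y\ A\ \bar R\ E}.$$
From there $\langle Y,A;Z\rangle$ leads to $\pi_0$. This completes $\Gamma_2$.

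\subsubsection*{The estimates}
Let $T$ have the periodic path just defined. Call each of the prescribed groups of $N$ cycles of one letter a \emph{power}. A period contains
$$t=(2d-30)+k+(2d-26)=4d-59+\lfloor\log_2(d-4)\rfloor$$
powers, and the number of its other arrows does not depend on $N$.

No block meets two powers. Within $\Gamma_1$ and within $\Gamma_3$ this is Lemma~\ref{round}(b). Between any other two consecutive powers, every letter wins. Hence $M(T)\lesssim N$.

Fix a period other than the first. Since it follows $\Gamma_4$, all heights at its beginning are $\asymp H$ for some $H$. A power with winner $w$ adds $Nh_w$ to the height of each of its losers. In $\Gamma_1$ the powers of $x_1=Y$ and $x_2$ alternate, and each of these letters loses in the powers of the other. The same is true of $Z$ and $A$ in $\Gamma_3$. In each doubling, $Y$ and $F$ beat $E$ before its power, and $F$ and $Z$ lose in that power. So each power passes on a factor $N$ to the winner of the next, and some height is $\gtrsim N^tH$ at the end of $\Gamma_3$. At that time all lengths are comparable, because $\Gamma_4$ follows. By \eqref{area} they are all $\lesssim1/(N^tH)$.

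Follow column $F=x_1$ of the matrix along $\Gamma_3$. By Lemma~\ref{round}(a), its entries at $A$ and $Z$ stay zero. So the powers do not affect this column, and it is bounded independently of $N$. Therefore $\lambda_F\lesssim1/(N^tH)$ at the beginning of $\Gamma_3$, that is,
$$0<p_E-q_F\lesssim\frac1{N^tH}$$
for the two points at $\pi_1$.

On the other hand, Lemma~\ref{round}(a) shows that $A,E,F,Z$ have heights $\lesssim H$ at the end of $\Gamma_1$, and hence at $\pi_1$. So these two points have order $\lesssim H$. As $H\to\infty$ along the periods, \eqref{sep} gives
$$L(T)\gtrsim N^t\gtrsim M(T)^t .$$
By Proposition~\ref{prop2}, $M(T)\to\infty$ as $N\to\infty$. This proves (iv). \qed

\end{document}
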